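\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\Univ}{\mathcal U^*}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\title{Real Nullstellensatz for all finite-dimensional Lie algebras}
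\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a real Nullstellensatz for the universal enveloping $^*$-algebra of an arbitrary finite-dimensional real Lie algebra. Its points are the $^*$-algebra morphisms to $\W_d((t))$, the formal Laurent series over a Weyl algebra. An ideal is the common kernel of a set of such points if and only if it is strongly real. This is the usual condition on sums of hermitian squares, imposed also on products of $a_1,a_1^*,\dots,a_n,a_n^*$ in arbitrary order. Every strongly real prime ideal is the kernel of a single point. For solvable Lie algebras all real ideals are strongly real. Two examples show that in general both the formal parameter and a strengthening of reality are necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

By the real Nullstellensatz \cite{Ri}, an ideal $I$ of $\RR[x_1,\dots,x_d]$ is the vanishing ideal of a subset of $\RR^d$ exactly if it is real, i.e.\ if $\sum_j p_j^2\in I$ forces all $p_j\in I$. The standard proof has two halves. Artin--Schreier theory turns a real ideal into points over abstract ordered fields, and the Artin--Lang theorem replaces these by real points.

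Noncommutative real algebraic geometry asks for such theorems for $^*$-algebras, with representations in place of points \cite{Sm}. They exist for matrix polynomials \cite{Ci}, but for free $^*$-algebras only under restrictions on the ideal \cite{CHMN}. Schmitt and Sch\"otz proposed the universal enveloping $^*$-algebras $\Univ(\g)$ of real Lie algebras as a class for which an unrestricted result might hold. For $2$-step nilpotent $\g$ they proved that the real ideals are the common kernels of $^*$-algebra morphisms to Weyl algebras $\W_d$ \cite{SS1}. They recently extended this to all nilpotent $\g$, with irreducible integrable representations as points \cite{SS2}. Both proofs use that, in the nilpotent case, localization at central elements produces Weyl algebras over commutative rings. This fails for semisimple $\g$.

The first half of the classical proof has also been generalized, in the theory of $^*$-orderings of Holland, Marshall, and Craven and Smith \cite{Ho,Ma,CS}. There, hermitian squares are supplemented by products of $a_1,a_1^*,\dots,a_n,a_n^*$ in arbitrary order. We call the ideals that are real with respect to these products \emph{strongly real}. Enveloping algebras admit $^*$-orderings \cite{CKM}, and $^*$-orderings give valuations with commutative graded ring \cite{Kl}. These are abstract points. We supply the second half, the passage to concrete points, and obtain Theorem~\ref{theorem}:

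\begin{quote}
For every finite-dimensional real Lie algebra $\g$, an ideal of $\Univ(\g)$ is strongly real if and only if it is an intersection of kernels of $^*$-algebra morphisms $\Univ(\g)\to\W_d((t))$. Finitely many morphisms suffice, and one suffices for a prime ideal.
\end{quote}

Such a morphism is a Schr\"odinger representation that depends formally on a parameter $t$. For solvable $\g$ the theorem applies to all real ideals (Corollary~\ref{cor:solvable}). For semisimple $\g$ its proof identifies the strongly real primitive ideals as those coming from hermitian characters of finite W-algebras at real nilpotent elements (Corollary~\ref{cor:primitive}).

The statement differs from that of \cite{SS1} in two respects, and both changes are forced. First, a proper strongly real ideal need not be annihilated by any $^*$-representation on a nonzero complex pre-Hilbert space, integrable or not. So the parameter $t$ is needed. Second, a maximal ideal can be real without having any zeros, even if we allow matrices over $\W_d((t))$. So ordinary reality is too weak. We do not classify the ideals that are merely real, and we do not treat inequalities.

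The main difficulty is that no transfer principle is available. An abstract point is a valuation that may have higher rank, and even Kaplansky's theory of immediate extensions fails for the first Weyl algebra \cite{Vu}. We therefore do not approximate the given valuation. After a reduction to semisimple $\g$, we move it until the generators of $\g$ are as small as the central character permits. If the central character is infinitely large, we then descend to a Levi subalgebra. Otherwise we arrive at a character of a finite W-algebra, using Losev's decomposition theorem \cite{Lo1,Lo2}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:theorem} contains the theorem and its proof, and Section~\ref{sec:examples} gives the two examples.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$^*$}{*}-Algebras and their ideals}

A \emph{$^*$-algebra} is a unital complex algebra with an antilinear involution that reverses products. We write $\RE a=(a+a^*)/2$ and $\IM a=(a-a^*)/2\I$.

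\begin{definition}
A \emph{norm product} in a $^*$-algebra $A$ is a product, in any order, of elements $a_1,a_1^*,\dots,a_n,a_n^*$ with $n\in\NN_0$. An ideal $I$ is \emph{real} if $\sum_j a_j^*a_j\in I$ implies that all $a_j\in I$. It is \emph{strongly real} if
\[
a^*a+p\in I\quad\Longrightarrow\quad a\in I
\]
for every $a\in A$ and every (possibly empty) sum $p$ of norm products.
\end{definition}

Strongly real ideals are real, and real ideals are stable under the involution. For commutative $A$ the two notions agree. We call $A$ \emph{formally real} if its zero ideal is real.

\subsection{Enveloping \texorpdfstring{$^*$}{*}-algebras and formal points}

For a real Lie algebra $\g$, let $\Univ(\g)$ be the enveloping algebra of $\g\otimes\CC$ with $X^*=-X$ for $X\in\g$. The Weyl algebra $\W_d$ has hermitian generators $P_j,Q_j$, $1\le j\le d$, whose only nonzero commutators are $[P_j,Q_j]=-\I$. In $\W_d((t))$ the variable $t$ is central and hermitian.

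\begin{definition}
A \emph{formal point} of a $^*$-algebra $A$ is a $^*$-algebra morphism $A\to\W_d((t))$ with $d\in\NN_0$. We write $\mathcal Z(I)$ for the set of formal points that vanish on an ideal $I$, and $\mathcal V(S)$ for the intersection of the kernels of a set $S$ of formal points, with $\mathcal V(\emptyset)=A$.
\end{definition}

A \emph{base field} of $A$ is a field $k\supseteq\RR$ of central hermitian elements. We say that $A$ is \emph{of Lie type} over $k$ if it is generated by $k$ and a finite-dimensional Lie algebra over $k$ consisting of antihermitian elements. Such an algebra is Noetherian. If it is a domain, it has a skew field of fractions $\Frac A$. We call $A$ \emph{embeddable} over $k$ if it has an injective formal point that maps $k$ into $\RR((t))$. A \emph{finitely generated} field is always finitely generated over $\RR$.

\subsection{Valuations}

A \emph{valuation} on a $^*$-algebra $A$ is a multiplicative ultrametric map $|\cdot|\colon A\to\Gamma\cup\{0\}$ that vanishes only at $0$, equals $1$ on $\CC^\times$, and satisfies $|a^*|=|a|$. Here $\Gamma$ is a totally ordered abelian group, written multiplicatively. We write $\gr A$ for the associated graded $^*$-algebra and
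\[
\bar A=\{|a|\le1\}/\{|a|<1\}
\]
for the residue algebra. The valuation is \emph{real} if $\gr A$ is formally real, i.e.\ if $|\sum_j a_j^*a_j|=\max_j|a_j|^2$. It is \emph{classical} if in addition $\gr A$ is commutative. Valuations extend to skew fields of fractions, and both properties are preserved.

If $A$ is of Lie type over $k$, its value group has finite rational rank over that of $k$. Indeed, monomials in elements with independent values are linearly independent, while $A$ has polynomial growth over $k$.

Suppose that $|A|=|k|$, i.e.\ all values are attained on a base field. Then the valuation is real if and only if $\bar A$ is formally real, and classical if and only if $\bar A$ is also commutative. For a convex subgroup $\Delta\subseteq\Gamma$, let $A_\Delta$ be the residue algebra of the coarsened valuation with values in $\Gamma/\Delta$. It inherits a $\Delta$-valued valuation with residue algebra $\bar A$. Conversely, let $\|\cdot\|$ be any $\Delta$-valued valuation on $A_\Delta$ that agrees with the inherited one on $k_\Delta$. It \emph{lifts} to a valuation on $A$ with the same residue algebra, given by $\|ca\|=|c|\,\|[a]\|$ for $c\in k$ and $|a|\in\Delta$. For valued fields and real closed fields we refer to \cite{EP,BCR}.

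\begin{proposition}\label{prop:easy}
For every set $S$ of formal points the ideal $\mathcal V(S)$ is strongly real.
\end{proposition}
\begin{proof}
Define the leading term of a nonzero element of $\W_d((t))$ by taking the lowest power of $t$ and then the principal symbol in $\CC[p,q]$ with respect to total degree. This is multiplicative and turns the involution into complex conjugation. The leading term of a nonzero norm product is therefore $t^{2n}\bar ff$ with $f\ne0$. Such terms cannot cancel.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $k$ be a finitely generated field with a valuation that is trivial on $\RR$ and has formally real residue field. Let $E\subseteq k$ be a finite set of elements of value less than $1$. Then there is an $\RR$-embedding $k\to\RR((t))$ that maps $E$ into $t\RR[[t]]$.
\end{lemma}
\begin{proof}
Choose a smooth affine model $Y$ of $k$ on which all $f\in E$ are regular and which has an \'etale map $x\colon Y\to\mathbb A^n$. In an ordering compatible with the valuation, $\sum_{f\in E}f^2$ is infinitesimal. By the Artin--Lang theorem it takes arbitrarily small values on $Y(\RR)$. Curve selection gives $\gamma\in Y(\RR((t)))$ with $f(\gamma)\in t\RR[[t]]$ for all $f\in E$. By the implicit function theorem we can move $\gamma$ slightly so that the coordinates of $x(\gamma)$ become algebraically independent over $\RR$. Then $\gamma$ defines the embedding.
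\end{proof}

\section{The real Nullstellensatz for finite-dimensional Lie algebras}\label{sec:theorem}

\begin{theorem}\label{theorem}
Let $\g$ be a finite-dimensional real Lie algebra. For an ideal $I$ of $\Univ(\g)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $I$ is strongly real.
\item[(ii)] $I=\mathcal V(\mathcal Z(I))$.
\item[(iii)] $I=\mathcal V(S)$ for a finite set $S$ of formal points.
\end{enumerate}
Every strongly real prime ideal is the kernel of one formal point.
\end{theorem}

\noindent\emph{Start of proof.} Clearly (iii) implies (ii), and (ii) implies (i) by Proposition~\ref{prop:easy}. For the remaining implication, Section~\ref{sec:val} reduces to prime ideals and provides a classical valuation on the quotient. Section~\ref{sec:red} reduces to semisimple Lie algebras over a larger base field. These are studied in Sections~\ref{sec:ext} to~\ref{sec:levi}, and the proof is completed in Section~\ref{sec:end}.

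\subsection{Valuations from strongly real ideals}\label{sec:val}

The following is in substance known from \cite{Ma,CS,Kl}; see \cite{SS2} for the prime decomposition of real ideals. We include a direct proof.

\begin{proposition}\label{prop:val}
A strongly real ideal $I$ of a Noetherian $^*$-algebra $A$ is a finite intersection of strongly real, completely prime ideals $\lie p$. For every such $\lie p$, the quotient $A/\lie p$ has a classical valuation whose graded pieces have dimension at most $1$ over $\CC$.
\end{proposition}
\begin{proof}
We may assume $I=0$. Suppose $a^2=0$ and write $a=x+\I y$ with $x,y$ hermitian. Then $x^2=y^2$ and $xy=-yx$, so $(x^2)^*x^2+xyxy=0$. Hence $x^2=y^2=0$ and $a=0$. Thus $A$ is reduced, so its finitely many minimal primes are completely prime and intersect in $0$. Given one of them, $\lie p$, choose $b\notin\lie p$ in all the others. Then $\lie p=\{a\mid ab=0\}$. If $a^*a+p\in\lie p$ for a sum $p$ of norm products, then $(ab)^*(ab)+b^*pb=0$, so $a\in\lie p$.

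Now let $A$ be a domain whose zero ideal is strongly real. Call a subset $P\ni1$ a \emph{cone} if it is stable under addition and the involution and contains all products, in any order, of elements of $P$ and pairs $a,a^*$ with $a\neq0$. The nonempty sums $p_1+\dots+p_n$ of nonzero norm products form a cone. It does not contain $0$, as multiplication by $p_1^*$ shows. Let $P$ be a maximal cone with $0\notin P$.

Let $x\neq0$ be hermitian, and let $P_x$ consist of the nonempty sums of products as above with one additional factor $x$. Then $P_xP_x\subseteq P$, so $0\notin P_x$. If neither $x$ nor $-x$ lies in $P$, maximality gives $p+q=0=p'-q'$ with $p,p'\in P$ and $q,q'\in P_x$. Then $0=pp'+qq'\in P$, which is false. So $P$ totally orders the real vector space of hermitian elements, and $x\circ y=\RE(xy)>0$ for $x,y>0$.

We claim that $\IM z$ is infinitesimal relative to $\RE z$ for all $z\in P$. Write $z=x+\I y$, where we may assume $y\ge0$. From $0<\RE z^2=(x-y)\circ(x+y)$ we get $y<x$. If $y\ge cx$ for some real $c>0$, then $\IM z^2=2x\circ y\ge2c\RE z^2$. Repeated squaring contradicts the bound just proved.

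Let $|z|$ be the archimedean class of $\max\{\pm\RE z,\pm\IM z\}$. Every $z\ne0$ is, up to a smaller term, a complex multiple of any positive element of its class. For $x,y>0$, both $xy$ and $yx$ equal $x\circ y$ up to smaller terms, and $x\mapsto x\circ y$ is linear and strictly increasing. So $|z||z'|=|zz'|$ makes the classes a strictly ordered commutative monoid. With values in its group of fractions, $|\cdot|$ is a valuation with commutative graded algebra. It is real because $a^*a>0$ for $a\ne0$.
\end{proof}

\subsection{Reduction to semisimple Lie algebras}\label{sec:red}

The next step is a formal, involutive version of the induction over abelian and Heisenberg ideals in \cite{Di,Du}.

\begin{proposition}\label{prop:red}
Let $A$ be a domain of Lie type over a finitely generated field $k$, with Lie algebra $\g$. Then $\Frac A$ contains a $^*$-subalgebra $B$ of Lie type over a finitely generated field $K\supseteq k$, with semisimple Lie algebra $\lie s$, such that $A$ is embeddable over $k$ whenever $B$ is embeddable over $K$. If $\g$ is solvable, then $\lie s=0$.
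\end{proposition}
\begin{proof}
We may assume $\I k\subseteq\g$ and use induction on the dimension of $\g$.

\emph{Case 1: $\g$ has an abelian ideal $\lie a\supsetneq\I k$.} The field $K=k(\I\lie a)\subseteq\Frac A$ consists of hermitian elements and is stable under $\ad\g$. The Lie algebra $K\g+K$ is the direct sum of $K$ and its antihermitian part $\lie G$, which is spanned by the elements $fX+Xf$ with $f\in K$, $X\in\g$. The centralizer $\lie h$ of $K$ in $\lie G$ is a Lie algebra over $K$ containing $\I K$, and
\[
\dim_K\lie h\le\dim_KK\g<\dim_k\g .
\]
For elements $\sum_j f_jX_j$ that centralize $K$, the commutator is given by the bracket of $K\otimes_k\g$. So $\lie h$ is solvable if $\g$ is. Let $B$ be generated by $K$ and $\lie h$. By induction it suffices to turn an embedding $\Phi$ of $B$ over $K$ into one of $A$.

Choose $D_1,\dots,D_r\in\lie G$ and $x_1,\dots,x_r\in K$ such that the $D_j$ induce a $K$-basis of the derivations of $K$ coming from $\lie G$, and $[D_j,x_l]=\delta_{jl}$. Then $[D_j,\lie h]\subseteq\lie h$ and $[D_j,D_l]\in\lie h$, and $A$ lies in the algebra $A'=\sum_\alpha BD^\alpha$. Take new hermitian variables $y_j$ with antihermitian derivatives $\partial_j$. The $^*$-morphism $\exp(-\sum_j\partial_j\ad x_j)\colon A'\to A'[\partial]$ fixes $B$ and maps $D_j$ to $D_j+\partial_j$. Compose it with conjugation by the unitary $\exp(D)$, where $D=\sum_jy_jD_j$. The result is a $^*$-morphism $\Psi\colon A'\to B[[y]][\partial]$ with
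\[
\Psi(b)=e^{\ad D}b,\qquad
\Psi(D_j)=\partial_j+\sum_{n\ge1}\Bigl(\frac1{n!}-\frac1{(n+1)!}\Bigr)(\ad D)^nD_j .
\]
If $\alpha$ has maximal length among the nonzero terms of $a=\sum b_\alpha D^\alpha$, then $b_\alpha$ is the coefficient of $y^0\partial^\alpha$ in $\Psi(a)$. So $\Psi$ is injective.

Any finite subset of $B$ lies in a finitely generated $k$-subalgebra that is stable under all $\ad D_j$, because only finitely many denominators occur. Hence, for $X$ in a basis of $\g$, the coefficients of $y^\beta$ in $\Psi(X)$ are complex polynomials of degree $O(1+|\beta|)$ in a fixed finite subset of $B$. Their images under $\Phi$ have poles of order $O(1+|\beta|)$. For large $N$ we can thus apply $\Phi$ and substitute $y_j=t^NQ_j$, $\partial_j=\I t^{-N}P_j$ with new Weyl generators. This embeds $A$.

\emph{Case 2: there is no such ideal.} The largest nilpotent ideal $\lie n$ of $\g$ is then $\I k$ or a Heisenberg algebra with center $\I k$ \cite[4.6.2]{Di}. If $\lie n=\I k$, the radical $\lie r$ satisfies $[\g,\lie r]\subseteq\I k$. So $\lie r$ is nilpotent, $\g=\lie s\oplus\I k$, and we take $B=A$.

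Otherwise a symplectic basis of $\lie n/\I k$ gives a $^*$-subalgebra $\W_m\subseteq A$ with $m\ge1$. Every $X\in\g$ acts on $\lie n$ like an antihermitian element $q(X)\in\W_m\otimes k$ of degree at most $2$, which is unique modulo $\I k$. The elements $X-q(X)$ and $\I k$ span a Lie algebra of smaller dimension that commutes with $\W_m$. If $B$ is the algebra which it generates, then $A=\W_m\otimes B$. So $A$ is embeddable if $B$ is, and induction applies.
\end{proof}

\subsection{Extension of the base field}\label{sec:ext}

Central extensions of ordered skew fields are studied in \cite{Gr}. We need the following version.

\begin{lemma}\label{lem:ext}
Let $A$ be of Lie type over $k$, with a classical valuation of finite rational rank. The valuation extends to a classical valuation of finite rational rank on a $^*$-algebra $A_F\supseteq A$, generated by $A$ and a base field $F\supseteq k$, such that $F$ is real closed and spherically complete and $|A_F|=|F|$.
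\end{lemma}
\begin{proof}
\emph{Step 1.} Let $\Gamma$ be the divisible hull of the value group. Tensor $A$ with the group algebra $\RR[\Gamma]$ and put $|\sum_\gamma a_\gamma[\gamma]|=\max_\gamma|a_\gamma|\gamma$. The graded algebra is $(\gr A)[\Gamma]$, so this valuation is classical. Passing to fractions, we obtain a skew field $D\supseteq A$ with a base field, again called $k$, such that $|D^\times|=|k^\times|=\Gamma$.

\emph{Step 2.} Order the hermitian part of $\bar D$, and let $R$ be its real closure. Let $k'/k$ be a finite valued extension with $\bar k'\subseteq R$. We claim that some quotient $Dk'$ of $D\otimes_kk'$ has a classical $\Gamma$-valued valuation extending both valuations.

We use induction on the rank of $\Gamma$. For trivial $\Gamma$ take the compositum in $R(\I)$. Otherwise let $\Delta$ be the largest proper convex subgroup, and denote completions by hats. The value group is divisible and the residue characteristic is $0$, so $[\hat k':\hat k]=[k'_\Delta:k_\Delta]$. Therefore $T=\hat D\otimes_{\hat k}\hat k'$ is a complete $\Gamma/\Delta$-normed ring with the semisimple residue ring $D_\Delta\otimes_{k_\Delta}k'_\Delta$.

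By induction this residue ring has a direct factor $D_\Delta k'_\Delta$ with a classical valuation. Lift its central idempotent to an idempotent $\varepsilon\in T$. The spaces $\varepsilon T(1-\varepsilon)$ and $(1-\varepsilon)T\varepsilon$ have zero reduction, so they vanish. Hence $\varepsilon$ is central, and thus unique and hermitian. The norm of $\varepsilon T$ is multiplicative because its residue ring is a domain. Lifting the valuation of $D_\Delta k'_\Delta$ to $\varepsilon T$ proves the claim.

By Zorn's lemma we pass to a maximal algebraic extension of this kind. Then $k$ is real closed. Otherwise the ordering of $\bar k$ would lift to $k$, and the claim would apply to a proper finite extension inside the real closure.

\emph{Step 3.} Now let $A$ be generated by the original algebra and this real closed field $k$. Its maximal immediate extension is the Hahn field $F_0=\bar k((\Gamma))$. For trivial $\Gamma$ it equals $k$. Otherwise it embeds over $k$ in an ultrapower of $k$, because the theory of real closed valued fields is model complete \cite{CD}. Let $A_0$ be generated by $A$ and $F_0$ inside the corresponding ultrapower of $A$. It has a classical valuation. Write $\Gamma'=\Gamma\times\Gamma''$, as an abstract group, for the divisible hull of its value group.

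Since $F_0$ is spherically complete and $A_0$ has countable dimension over it, $A_0$ has an orthogonal basis. Put $F=\bar k((\Gamma'))$ and declare this basis orthogonal in $A_F=A_0\otimes_{F_0}F$. The graded algebra of this norm is $(\gr A_0)[\Gamma'']$, so the norm is a classical valuation.
\end{proof}

\subsection{Expansion at a nilpotent element}\label{sec:slice}

Until the end of Section~\ref{sec:levi}, $\g$ is a real semisimple Lie algebra. We write $G$ for its adjoint algebraic group, $\langle\cdot,\cdot\rangle$ for its Killing form, and $U=\Univ(\g)$. This subsection recalls Losev's construction and adds the involution to it.

Let $e\in\g$ be nilpotent. Choose an $\lie{sl}_2$-triple $(e,h,f)$ in $\g$, with centralizer $G_0$ in $G$. Let $s$ be a central hermitian variable, and let $U_s\subseteq U[s]$ be generated by $s$ and the hermitian elements $\hat X=\I s^2X$, $X\in\g$. We grade $U_s$ by the eigenvalues of $\ad h$ and by $\deg s=1$. Let $\hat U$ be its completion at the graded ideal $\lie n$ generated by $s$ and all $\hat X-\langle e,X\rangle$.

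By the decomposition theorem (\cite[Sec.~3.3]{Lo1}, \cite[Sec.~2.3]{Lo2}), $\hat U$ consists of the ordered power series in $s$ and homogeneous elements $u_1,\dots,u_{2d},y_1,\dots,y_r$ with
\begin{equation}\label{eq:darboux}
[u_j,u_l]=\I s^2\omega_{jl},\qquad[u_j,y_l]=0,\qquad m_l=\deg y_l>0 .
\end{equation}
Here $\omega$ is a real symplectic matrix, $2d=\dim Ge$, and the span of the $u_j$ is $G_0$-stable. The elements $Y_l=s^{-m_l}y_l$ generate Premet's finite W-algebra $H$ \cite{Pr}. The $y_l$ and $s$ generate its Noetherian Rees algebra $H_s$.

All these generators can be chosen hermitian. Start from the elements $\hat X-\langle e,X\rangle$, with $X$ in homogeneous bases of $[f,\g]$ for the $u_j$ and of $\ker\ad e$ for the $y_l$. The bracket $(\I s^2)^{-1}[\cdot,\cdot]$ preserves hermitian elements. If it has the required values modulo $\lie n^n$, then the leading terms of the errors are closed differential forms in $u$ with real coefficients. The radial homotopy of the Poincar\'e lemma gives corrections in $\lie n^{n+1}$ that are hermitian, homogeneous and $G_0$-equivariant.

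Setting $s=u=0$ in $\hat X$ defines a polynomial map $\iota\colon\mathbb A^r\to\g$ with $\iota(0)=e$. It is transverse to $Ge$ at $0$, and the grading contracts $\mathbb A^r$ to $0$ while preserving nilpotent orbits. Hence, over any extension field:
\begin{equation}\label{eq:transverse}
\text{if $y\ne0$ and $\iota(y)$ is nilpotent, then $\dim G\iota(y)>\dim Ge$.}
\end{equation}

Let $B$ be a $^*$-algebra with a $^*$-morphism $U\to B$ whose adjoint action integrates to a locally finite action of $G$. Then $B[s^{\pm1}]$ is a union of finitely generated, graded, $G$-stable $U_s$-bimodules. The union $\hat B$ of their $\lie n$-adic completions is a $^*$-algebra. Let $B_\dagger$ be the $^*$-algebra of its elements of degree $0$ that commute with all $u_j$; thus $U_\dagger=H$. Every $b\in B$ has a unique expansion in symmetrized monomials,
\begin{equation}\label{eq:theta}
\Theta(b)=\sum_\alpha u^\alpha b_\alpha ,
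\end{equation}
where all $b_\alpha$ lie in one finitely generated $H_s$-submodule of $B_\dagger[s^{\pm1}]$. Expansions multiply by the Moyal product, and for reasons of degree each coefficient of a product is a finite sum. We may therefore apply a morphism $\psi$ defined on $B_\dagger$ to the coefficients, and substitute a central unit $\tau$ for $s$. This substitution does not change the kernel of $\psi\circ\Theta$: ideals are graded by $\ad h$, and for homogeneous $b$ each $b_\alpha$ is a monomial in $s$.

We use the following facts. They hold over every algebraically closed field containing $\CC$, and all bimodules in them are locally finite under $G$.
\begin{enumerate}
\item[(L1)] The construction $M\mapsto M_\dagger$ is an exact functor on $U$-bimodules and takes finitely generated bimodules to finitely generated left $H$-modules \cite[Sec.~1.3 and~3.4]{Lo2}. It is extended to arbitrary bimodules by direct limits, so it commutes with extension of scalars.
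\item[(L2)] If $\chi$ is a character of $H$, the kernel of $\chi\circ\Theta$ on $U$ has associated variety $\overline{Ge}$ \cite[Thm.~1.2.2]{Lo1}.
\item[(L3)] If $M$ is finitely generated with associated variety in $\overline{Ge}$, then $M_\dagger$ is finite-dimensional. Every $G_0$-stable sub-bimodule of $M_\dagger$ equals $N_\dagger$ for a sub-bimodule $N\subseteq M$ \cite[Thm.~1.3.1]{Lo2}.
\item[(L4)] A commutative quotient of $H$ on which the center of $U$ acts by scalars is finite-dimensional. Indeed, at a point $y$ of its associated variety $\iota(y)$ is nilpotent and the Poisson bracket of the slice vanishes. So $\dim G\iota(y)=\dim Ge$, and $y=0$ by \eqref{eq:transverse}.
\end{enumerate}

\begin{lemma}\label{lem:lift}
Let $\OO\supseteq\CC$ be a henselian valuation ring with maximal ideal $\m$ and algebraically closed residue field $\Bbbk$. Let $C$ be a torsion-free $\OO$-algebra that is finitely generated as a left module via a morphism $H\otimes\OO\to C$. If $C/\m C$ is finite-dimensional and semisimple, then every character $C/\m C\to\Bbbk$ lifts uniquely to a character $C\to\OO$.
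\end{lemma}
\begin{proof}
Let $M\subseteq C[s]$ be the graded $H_s\otimes\OO$-module generated by $n$ module generators of $C$. Its graded pieces are finite free over $\OO$. So the kernel of $(H_s\otimes\OO)^n\to M$ is a direct summand in each degree, and its reduction is a submodule of the Noetherian module $(H_s\otimes\Bbbk)^n$. By Nakayama's lemma in each degree, this kernel is finitely generated. Thus $C$ is finitely presented as a module, and hence as an $\OO$-algebra.

The given character is an isolated reduced point in the special fibre of the abelianization of $C$. Since $\OO$ is henselian, the abelianization has a finite local direct factor at this point \cite[18.5.11]{EGA}. This factor is $\OO/\lie a$ with $\lie a$ finitely generated. It remains to show $\lie a=0$.

Let $J$ be the kernel of $C\to\OO/\lie a$. As $C=\OO+J$, the ring $C/J^2$ is commutative and local. It is therefore a quotient of $\OO/\lie a$, so $J=J^2$. The central idempotent of $C/\m C$ belonging to the character annihilates the image of $J$. Hence it annihilates $J/\m J=J^2/\m J$. But it acts as the identity on the submodule $\operatorname{Tor}_1^\OO(\OO/\lie a,\Bbbk)=\lie a/\m\lie a$ of $J/\m J$. So $\lie a=\m\lie a$, and $\lie a=0$.
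\end{proof}

\subsection{A dichotomy}\label{sec:dich}

We now work under the following hypothesis.
\begin{enumerate}
\item[(H)] $k$ is a finitely generated field, and $A$ is a quotient $^*$-algebra of $U\otimes_\RR k$ with a classical valuation such that $\bar k=\RR$. The center of $U$ acts on $A$ by a character $\lambda$ with values in $k(\I)$.
\end{enumerate}
Let $z_j$ be the symmetrizations of basic real invariant polynomials, of degrees $n_j$. Put $|\lambda|=\max_j|\lambda(z_j)|^{1/n_j}$, with $|\lambda|=0$ if $\g=0$.

Assume $A\ne k(\I)$. Consider a $^*$-algebra $A_F\supseteq A$ generated by $A$ and a base field $F\supseteq k$. A valuation on $A_F$ is \emph{admissible} if it is classical, has finite rational rank, satisfies $|A_F|=|F|$, and agrees with the given valuation on $k$. It need not agree with it on $A$. Admissible valuations exist by Lemma~\ref{lem:ext}.

The \emph{radius} of an admissible valuation is $\rho=\max_{X\in\g}|X|$. Since $\g=[\g,\g]$, we have $\rho<\rho^2$, so $\rho>1$. Choose $\hbar\in F$ with $|\hbar|=1/\rho$. The \emph{symbol} is the nonzero element $\xi\in\g\otimes\bar A_F$ for which $\langle\xi,X\rangle$ is the residue of $\I\hbar X$. Its coordinates are hermitian. The invariants of $\xi$ are the residues of $(\I\hbar)^{n_j}\lambda(z_j)$. So $|\lambda|\le\rho$, with equality if and only if $\xi$ is not nilpotent.

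\begin{lemma}\label{lem:move}
Let an admissible valuation on $A_F$ be given.
\begin{enumerate}
\item[(i)] There is an admissible valuation on $A_F$ with $|[X,a]|\le|a|$ for all $X\in\g$, $a\in A_F$. It has the same radius, and its symbol has the same orbit dimension.
\item[(ii)] Such a valuation extends to an algebra as in Lemma~\ref{lem:ext}, whose base field we again call $F$, for which there is $c\in\g\otimes F$ with $|\I X-\langle c,X\rangle|\le\rho^{3/4}$ for all $X\in\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Extend the valuation to $A_F\otimes\CC[G]$, trivially on $\CC[G]$. The graded algebra $\gr A_F\otimes\CC[G]$ is a formally real commutative domain. Pull this valuation back along the coaction. The new value of $a$ is the largest old value on the $G$-module generated by $a$. The new symbol is a generic conjugate of the old one.

(ii) For a basis $X_j$ of $\g$, adjoin central hermitian variables $c_j$ and put $w_j=\I X_j-c_j$. The ordered monomials $w^\alpha$ form a basis of $A_F[c]$ over $A_F$. Define
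\[
\Bigl|\sum_\alpha a_\alpha w^\alpha\Bigr|=\max_\alpha|a_\alpha|\,\rho^{3|\alpha|/4}.
\]
We have $|[w_j,a]|\le|a|$ and $|[w_j,w_l]|\le\rho<\rho^{3/2}$, so reordering produces only strictly smaller terms. The graded algebra is thus a polynomial ring over $\gr A_F$, and the valuation is classical. Now localize at the nonzero elements of $F[c]$ and apply Lemma~\ref{lem:ext}.
\end{proof}

\begin{proposition}\label{prop:dich}
Assume (H) and $A\ne k(\I)$. Then one of the following holds:
\begin{enumerate}
\item[(a)] Some admissible valuation has radius $|\lambda|$.
\item[(b)] There are a nilpotent $e\in\g$, a real closed field $F\supseteq k$ with a real valuation extending that of $k$, and a $^*$-morphism $\chi\colon H\to F(\I)$ with $|\chi(Y_l)|\le1$ for all $l$, such that $\chi\circ\Theta$ and the projection to $A$ have the same kernel on $U\otimes k$.
\end{enumerate}
\end{proposition}
\begin{proof}
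Suppose (a) fails, so that all symbols are nilpotent. Choose an admissible valuation whose symbol $\xi$ has maximal orbit dimension, and apply Lemma~\ref{lem:move}. Take $\hbar>0$. The residue of $\hbar c$ is $\xi$.

\emph{Step 1: centering at a real nilpotent element.} Let $\Delta$ be the smallest convex subgroup containing $\rho$, and $\Delta'$ the largest one not containing it. The field $\kappa=F_{\Delta'}$ is real closed. Let $\eta\in\g\otimes\kappa$ be the image of $\hbar c$. Then
\begin{equation}\label{eq:center}
\I\hbar X=\langle\eta,X\rangle\quad\text{in }(A_F)_{\Delta'}\quad\text{for all }X\in\g .
\end{equation}
Elements of $G(\kappa)$ lift to points of $G$ over the henselian valuation ring with residue field $\kappa$. These lifts act on $A_F$ by $F$-linear $^*$-automorphisms. Pulling back the valuation, we may thus replace $\eta$ in \eqref{eq:center} by any $G(\kappa)$-conjugate.

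Over $\RR$ there are finitely many conjugacy classes of nilpotent elements and of Cartan subalgebras. By Tarski's principle the same representatives serve over $\kappa$. Suppose $\eta$ is not nilpotent. Then $\eta\ne\xi$, so $\Delta'$ is nontrivial. We can conjugate the semisimple part of $\eta$ into $\lie c\otimes\kappa$ for a Cartan subalgebra $\lie c\subseteq\g$. An $\lie{sl}_2$-triple in its centralizer then allows us to make the nilpotent part strictly smaller than the semisimple part. The resulting symbol is semisimple, a contradiction.

So we may assume that $\eta=e\in\g$ is nilpotent. The original symbol was a specialization of a conjugate of $e$, so $\dim Ge\ge\dim G\xi$.

\emph{Step 2: expansion.} Let $B=(A_F)_\Delta$, which receives a $^*$-morphism from $U$. Let $D$ be its completion, so $\bar D=\bar A_F$. Substitute $s=\sqrt\hbar$. By \eqref{eq:center}, $U_s$ maps to the unit ball of $B$, and the values on $\lie n^n$ tend to $0$ in $\Delta$. So the map $B[s^{\pm1}]\to B$ extends by continuity to a $^*$-morphism $\hat B\to D$. Let $\psi\colon B_\dagger\to D$ be its restriction. Every $b\in B$ is recovered by summing its expansion in $D$, so $\psi\circ\Theta$ is injective. Put
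\[
\sigma=\max_l|\psi(Y_l)|^{1/m_l}.
\]

\emph{Step 3: $\sigma\le1$.} Suppose $\sigma>1$ and choose $\tau\in F_\Delta$ with $|\tau|=1/\sigma$. For $s=\tau$ the algebra $H_s$ maps to the unit ball of $D$. Define
\[
\|b\|=\max_\alpha\bigl|\psi(b_\alpha)_{s=\tau}\bigr| \qquad (b\in B).
\]
The maximum exists because finitely many $b_\alpha$ generate the $H_s$-module spanned by all of them. It is nonzero for $b\ne0$ by the remark after \eqref{eq:theta}. As $|\tau|<1$, the Moyal product reduces to the product of the formally real commutative domain $\bar D[[u]]$. So $\|\cdot\|$ is a classical valuation on $B$, and it lifts to an admissible valuation on $A_F$.

At $u=0$ the residue of $\I\tau^2X$ equals $\langle\iota(y),X\rangle$, where $y_l$ is the residue of $\tau^{m_l}\psi(Y_l)$. Here $y\ne0$ by the choice of $\tau$. By \eqref{eq:transverse}, $\iota(y)$ is either not nilpotent or has orbit dimension greater than $\dim Ge$. The new symbol specializes to $\iota(y)$, so both possibilities contradict our assumptions.

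\emph{Step 4: a character in the residue algebra.} Now keep $s$ as a variable, and let $\|b\|$ be the largest value of a coefficient of $\psi(\Theta(b))$ with respect to $s$ and $u$. It exists as before, because $\sigma\le1$. Reduction now takes values in the Moyal algebra $\bar D[[u]]((s))$. This is a formally real domain, as one sees from the lowest power of $s$. So $\|\cdot\|$ is a real valuation.

Lift it to $A_F$ and let $\A$ be its unit ball. Write $\OO$, $\m$, $\Bbbk$ for the valuation ring, maximal ideal and algebraically closed residue field of $F(\I)$. Then $U$ maps into $\A$. We have a $^*$-embedding
\begin{equation}\label{eq:emb}
\bar\A=\A/\m\A\longrightarrow\bar D[[u]]((s)),
\end{equation}
which on $U$ equals $\bar\psi\circ\Theta$, where $\bar\psi\colon H\to\bar D$ is the reduction of $\psi$. By (L4), $\bar\psi$ takes values in $\Bbbk$.

The $G$-multiplicities of $A_F$ are finite \cite{Ko1}. Since $F(\I)$ is spherically complete, the multiplicity spaces of $\A$ are finite free $\OO$-modules. So $\bar\A$ has finite multiplicities and a central character, and therefore finite length as a bimodule \cite[Kap.~6]{Ja}. By Nakayama's lemma in each multiplicity space, $\A$ is finitely generated over $U\otimes\OO$. By (L2) the associated variety of $\bar\A$ lies in $\overline{Ge}$, so $\bar\A_\dagger$ is finite-dimensional by (L3).

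The map \eqref{eq:emb} sends $\lie n$ into the ideal $(u,s)$, so it extends to the completion and fixes the $u_j$. It therefore sends $\bar\A_\dagger$ into their centralizer, the commutative domain $\bar D((s))$, and hence into $\Bbbk$. This is a $^*$-character $\bar\chi$ of $\bar\A_\dagger$, and \eqref{eq:emb} equals $\bar\chi\circ\Theta$.

By (L3) the radical of $\bar\A_\dagger$ is $N_\dagger$ for a sub-bimodule $N\subseteq\bar\A$. The elements of $N$ are nilpotent, because their expansions are and $\Theta$ is injective. As $\bar\A$ is a domain, $N=0$ and $\bar\A_\dagger$ is semisimple.

\emph{Step 5: lifting.} By (L1), $\A_\dagger$ is torsion-free over $\OO$ and finitely generated over $H\otimes\OO$, with reduction $\bar\A_\dagger$. Lemma~\ref{lem:lift} lifts $\bar\chi$ to $\chi\colon\A_\dagger\to\OO$, which respects the involution by uniqueness. The map $\chi\circ\Theta$ is injective on $\A$ because its reduction is injective. This proves (b).
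\end{proof}

\subsection{Descent to a Levi subalgebra}\label{sec:levi}

Assume alternative (a). The following is an integral version of the familiar reduction to a Levi subalgebra for generic central characters, compare \cite{BG}.

By Lemmas~\ref{lem:ext} and~\ref{lem:move}(i) we may assume that $F$ is real closed and that the unit ball $\A$ of $A_F$ is $G$-stable. Write $\OO,\m,\Bbbk$ as before. Choose $\hbar=\tau^2$ with $\tau$ algebraic over $k$ and $|\hbar||\lambda|=1$. Since $\bar k=\RR$, the invariants of the symbol $\xi$ are real numbers. Over a real closed field containing the hermitian part of $\bar A_F$, the semisimple part of $\xi$ is therefore conjugate to an element $\zeta\ne0$ of a real Cartan subalgebra $\lie c$.

In the \emph{hyperbolic case} some root has $\RE\alpha(\zeta)\neq0$. We then let $\lie u^\pm$ be the sum of the root spaces with $\pm\RE\alpha(\zeta)>0$. In the remaining \emph{elliptic case} we use $\pm\IM\alpha(\zeta)>0$ instead. In both cases
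\[
\g_\CC=\lie u^-\oplus\lie l_\CC\oplus\lie u^+
\]
with a proper real Levi subalgebra $\lie l$ that contains the centralizer of $\zeta$. The involution preserves $\lie u^\pm$ in the hyperbolic case. In the elliptic case it exchanges them, and $\zeta$ is central in $\lie l$. Let $L\subseteq G$ be the corresponding connected group, and let $W_L\subseteq W$ be the Weyl groups.

Parabolic induction, restricted to the open cell $\exp\lie u^+$, gives an algebra morphism
\[
\Psi\colon U\to\mathcal D\otimes\Univ(\lie l),\qquad \Psi(X)=v_X+(e^{\ad z}X)_{\lie l}.
\]
Here $\mathcal D$ is the Weyl algebra of polynomial differential operators in $z\in\lie u^+$, and $v_X$ is a polynomial vector field. For $X\in\lie u^+$ it is the left invariant vector field, and for $X\in\lie l_\CC+\lie u^-$ it vanishes at $z=0$. In the hyperbolic case we add $\frac12\operatorname{div}v_X$. This amounts to shifting $\lie l$ by a character, and it makes $\Psi$ a $^*$-morphism.

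Put $\Pi(a)=(\Psi(a)1)(0)$. Up to this shift, $\Pi$ is the projection onto $\Univ(\lie l)$ along $\lie u^-U+U\lie u^+$. It is multiplicative on the centralizer of the center of $\lie l$. It commutes with the involution on the center of $U$, and in the elliptic case on all of $U$.

The Harish-Chandra parameters $\nu$ of $\lambda$ for which $\I\hbar\nu$ has residue $\zeta$ form one orbit of the stabilizer $W_\zeta\subseteq W_L$. They determine a character $\lambda_L$ of the center of $\Univ(\lie l)$ with $\lambda_L\circ\Pi=\lambda$. It is a $^*$-character by uniqueness, and its values are algebraic over $k$. Let $U_\lambda$ and $U^L_\lambda$ be the corresponding central quotients over $F(\I)$. Let $\mathcal U$ and $\mathcal U^L$ be their $\OO$-subalgebras generated by $\hbar\g$ and $\hbar\lie l$.

Finally, let $\mathcal X\subseteq\g_\Bbbk$ and $\mathcal X_L\subseteq\lie l_\Bbbk$ be the fibres of the adjoint quotients through $\zeta$. Since $\ad\zeta$ is invertible on $\lie u^\pm$, we have $\mathcal X\cong G\times^L\mathcal X_L$.

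\begin{lemma}\label{lem:frob}
Let $M\subseteq U_\lambda$ be a $G$-stable $\mathcal U$-sub-bimodule. For every finite-dimensional $G$-module $V$, the map
\[
\Pi\colon\Hom_G(V,M)\to\Hom_L(V,\Pi M)
\]
is bijective. Moreover, $\Pi M/\m\Pi M$ is the restriction of the $\Bbbk[\mathcal X]$-module $M/\m M$ to $\mathcal X_L$.
\end{lemma}
\begin{proof}
The ideal of $\mathcal X_L$ is generated by $\lie u^\pm$ and by the $L$-invariants on $\lie l$ that vanish at $\zeta$. So $\Pi$ induces a surjection $(M/\m M)|_{\mathcal X_L}\to\Pi M/\m\Pi M$. By Frobenius reciprocity our map is therefore surjective modulo $\m$.

Suppose $M=\mathcal UE$ with a finite-dimensional $G$-module $E$. Then $\Pi M=\mathcal U^L\,\Pi E$ by the Poincar\'e--Birkhoff--Witt theorem. Its multiplicity spaces are finitely generated over $\OO$, because modules of covariants are finite over the invariants. Nakayama's lemma gives surjectivity for such $M$, and by taking unions for all $M$.

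For $M=U_\lambda$ both sides have dimension $\dim V^{\lie c}$ by \cite{Ko1}. This gives injectivity for all $M$. The last claim follows because every irreducible $L$-module occurs in some $V$.
\end{proof}

Write $A_F=U_\lambda/J$ and put $A_L=U^L_\lambda/\Pi J$.

\begin{proposition}\label{prop:levi}
The map $\Psi$ induces an injective algebra morphism $A_F\to\mathcal D\otimes A_L$. The ideal $\Pi J$ is a $^*$-ideal, and $A_L$ has a classical valuation extending that of $F$.
\end{proposition}
\begin{proof}
We first show that the $U_\lambda$-module $\CC[z]\otimes U_\lambda^L$ is generated by $1$. Otherwise the quotient by this submodule has a nonzero top weight space for the center of $\lie l$, which is annihilated by $\lie u^+$. By Kostant's theorem on tensor products \cite{Ko2}, it contains an eigenvector of the center of $\Univ(\lie l)$ with parameter $\nu+\mu$, where $\mu$ is a nonempty sum of roots of $\lie u^-$. Then $\nu+\mu=w\nu$ for some $w\in W$. Multiplying by $\I\hbar$ and reducing gives $w\zeta=\zeta$. So $w\in W_L$ and $\mu$ vanishes on the center of $\lie l$, which is impossible.

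Also, a polynomial vanishes if all its left invariant derivatives vanish at $0$. Thus $\Psi(a)$ is zero in $\mathcal D\otimes A_L$ if and only if $\Pi(U_\lambda aU_\lambda)\subseteq\Pi J$. By Lemma~\ref{lem:frob} this means $a\in J$.

Let $\A_L=\Pi\A\subseteq A_L$. It is a subring, being the image of the centralizer of the center of $\lie l$ in $\A$. Lemma~\ref{lem:frob}, applied to $J$ and to the preimage of $\A$, identifies $\Hom_L(V,\A_L)$ with $\Hom_G(V,\A)$. So every nonzero element of $A_L$ has a scalar multiple in $\A_L\setminus\m\A_L$. The lemma also identifies $\A_L/\m\A_L$ with the commutative ring $R=\bar A_F|_{\mathcal X_L}$.

Now $G\times\operatorname{Spec}R\to\operatorname{Spec}\bar A_F$ is a principal $L$-bundle. Since $L$ is connected, $R$ is a domain. The generic fibre of this bundle is smooth, and by the choice of $\zeta$ it has a point over a real closed field. So its function field is formally real, and $R$ is formally real for the involution induced from $\bar A_F$. In particular, $\A_L$ is the unit ball of a valuation with residue algebra $R$.

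It remains to check that the involution of $\Univ(\lie l)$ preserves $\Pi J$ and $\A_L$ and induces this involution on $R$. In the elliptic case this holds because $\Pi$ commutes with the involution.

In the hyperbolic case $\Psi$ is a $^*$-morphism. So $\Psi(J)\subseteq\mathcal D\otimes(\Pi J)^*$, whence $\Pi J\subseteq(\Pi J)^*$. Let $\mathcal D_\hbar$ be the $\OO$-algebra generated by $z$ and $p=\I\hbar\partial_z$. We claim that
\begin{equation}\label{eq:integral}
\Psi(\A)\subseteq\mathcal D_\hbar\otimes_\OO\A_L .
\end{equation}
If not, rescaling gives $a\in\m\A$ such that $\Psi(a)$ lies in the right-hand side and has nonzero reduction $\varphi\in R[z,p]$. As $\m\A$ is $G$-stable, $\varphi$ and all its iterated derivatives under $\g$ vanish at $z=p=0$. But the leading parts of the derivations coming from $\lie u^+$ and $\lie u^-$ span all partial derivatives $\partial_z,\partial_p$ over $R$, because $\ad x$ is invertible on $\lie u^\pm$ for $x\in\mathcal X_L$. So $\varphi=0$, a contradiction.

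Applying the involution to \eqref{eq:integral} gives $\A_L\subseteq\A_L^*$. The quotient map $\bar A_F\to R$ is the reduction of $\Psi$ followed by $z=p=0$, so it respects the involutions.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:end}

The induction over Levi subalgebras requires a bound on the poles of the formal point.

\begin{proposition}\label{prop:ss}
Let $\g$ be real semisimple and assume (H). Let $\hbar\in k$ satisfy $0<|\hbar|<1$ and $|\hbar||\lambda|\le1$, and let $E\subseteq k$ be a finite set of elements of value less than $1$. Then $A$ has an injective formal point $\Phi$ with
\[
\Phi(k)\subseteq\RR((t)),\qquad\Phi(E)\subseteq t\RR[[t]],\qquad\Phi(\hbar\g)\subseteq\W_d[[t]] .
\]
\end{proposition}
\begin{proof}
For $A=k(\I)$ this is Lemma~\ref{lem:arc}. Otherwise we use Proposition~\ref{prop:dich} and induction on $\dim\g$.

\emph{Alternative (b).} Choose $\tau\in F$ with $\tau^2=\pm\hbar$. By Lemma~\ref{lem:arc} we can embed the field generated by $k$, $\tau$ and the $\chi(Y_l)$ into $\RR((t))$ so that $E$, $\tau$ and all $\tau^{m_l}\chi(Y_l)$ land in $t\RR[[t]]$. In $\chi\circ\Theta$ substitute $s=\tau$ and $u_j=\tau v_j$, where the $v_j$ are hermitian generators of $\W_d$ with $[v_j,v_l]=\I\omega_{jl}$. The algebra $H_s$ maps to $\CC[[t]]$. So all expansions converge, and the elements $\hat X$ map to $\W_d[[t]]$. The kernel is unchanged by the substitution.

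\emph{Alternative (a).} We use the notation of Section~\ref{sec:levi}. In a finite extension of $k$ inside $F$, an element of value at most $1$ is a real number plus an element of value less than $1$. By enlarging $E$ we can therefore arrange that finitely many such elements map to $\RR[[t]]$ with their residues as constant terms. In particular it suffices to treat $\hbar=\tau^2$ with $|\hbar||\lambda|=1$.

Let $\lambda'$ be the restriction of $\lambda_L$ to the center of $\Univ(\lie l')$, where $\lie l'=[\lie l,\lie l]$. Then $|\lambda'|\le|\lambda|$, with strict inequality in the elliptic case. In the hyperbolic case put $\hbar'=\hbar$. In the elliptic case choose $\hbar'$ algebraic over $k$ with $|\hbar|<|\hbar'|<1$ and $|\hbar'||\lambda'|\le1$.

Let $k'\subseteq F$ be a finite extension of $k$ that contains $\tau$, $\hbar'$ and the hermitian values of $\lambda_L$. The subalgebra $A'$ of $A_L$ generated by $k'$ and $\lie l$ satisfies (H) for $\lie l'$. Induction, applied with $\hbar'$, gives an injective formal point $\Phi'\colon A'\to\W_d((t))$. We can arrange that $\Phi'(E\cup\{\tau\})\subseteq t\RR[[t]]$ and $\Phi'(\hbar\lie l)\subseteq\W_d[[t]]$. In the hyperbolic case $\Phi=(\mathrm{id}\otimes\Phi')\circ\Psi$ has the required properties by Proposition~\ref{prop:levi}.

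In the elliptic case we can also arrange that $\Phi'(\I\hbar Y)\equiv\langle\zeta,Y\rangle$ modulo $t$ for all $Y\in\lie l$. Identify $k'$ with its image. Let $\Phi_0$ be $(\mathrm{id}\otimes\Phi')\circ\Psi$ followed by the rescaling $z\mapsto\tau z$, $\partial_z\mapsto\partial_z/\tau$. It is an injective algebra morphism that maps $\hbar\g$ and $\tau\lie u^\pm$ into $(\mathcal D\otimes\W_d)[[t]]$.

Write $\ell(X)$ for the constant term of $\tau\Phi_0(X)$. For $X\in\lie u^+$ it is the derivative in direction $X$, and for $X\in\lie u^-$ it is the linear function $-\I\langle\zeta,[z,X]\rangle$. These elements generate $\mathcal D$ and satisfy $[\ell(X),\ell(X')]=-\I\langle\zeta,[X,X']\rangle$. With the involution $\ell(X)^*=\ell(X^*)$, the algebra $\mathcal D$ is thus $^*$-isomorphic to a Weyl algebra $\W_m$.

We make $\Phi_0$ a $^*$-morphism by conjugating with a square root, as in the theory of vector coherent states \cite{Ro}. Put $\Phi_1(a)=\Phi_0(a^*)^*$. Both $\Phi_0$ and $\Phi_1$ act on $(\CC[z]\otimes\W_d)((t))$. In both actions $\lie u^+$ annihilates the constants $w\in\W_d$, and $\lie l$ acts on them by $\Phi'$. Modulo $t$, the two actions of $\tau\lie u^\pm$ agree. Hence the formula
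\[
S\,\Phi_0(x)w=\Phi_1(x)w ,
\]
with $x$ running through the ordered monomials in a basis of $\tau\lie u^-$, defines a right $\W_d$-linear operator $S=1+\sum_{n\ge1}t^nS_n$. By the Poincar\'e--Birkhoff--Witt theorem, $S\Phi_0(a)=\Phi_1(a)S$ for all $a$.

If $S_1,\dots,S_{n-1}$ lie in $\mathcal D\otimes\W_d$, this identity shows that all $[S_n,\ell(X)]$ do. Derivations $\mathcal D\to\mathcal D\otimes\W_d$ are inner, and a right $\W_d$-linear operator that commutes with $\mathcal D$ lies in $\W_d$. So $S_n\in\mathcal D\otimes\W_d$ for all $n$. Taking adjoints shows that $S^*$ intertwines $\Phi_0$ and $\Phi_1$ as well. With $T=((S+S^*)/2)^{1/2}$, the map $\Phi(a)=T\Phi_0(a)T^{-1}$ is the required formal point.
\end{proof}

\begin{proof}[Completion of proof of Theorem~\ref{theorem}]
By Proposition~\ref{prop:val} it suffices to embed $A=\Univ(\g)/\lie p$ for a strongly real, completely prime ideal $\lie p$. The same proposition gives a classical valuation on $\Frac A$ with residue field $\CC$. Let $B$, $K$, $\lie s$ be as in Proposition~\ref{prop:red}. We may enlarge $B$ and $K$.

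First adjoin to $K$, inside $\Frac B$, the images of the hermitian central elements of the enveloping algebra of $\lie s$. By Tarski's principle, every semisimple Lie algebra over a real closed field containing $\RR$ is defined over $\RR$. So Lemma~\ref{lem:ext} lets us pass to a finite extension of $K$ over which $\lie s$ comes from a real Lie algebra. Finally adjoin a central hermitian variable $\hbar$ whose value is smaller than all previous nonzero values. The residue field of the base field remains $\RR$ throughout. Now (H) holds, and Proposition~\ref{prop:ss} shows that $B$ is embeddable.
\end{proof}

\begin{corollary}\label{cor:solvable}
If $\g$ is solvable, every real ideal of $\Univ(\g)$ is strongly real.
\end{corollary}
\begin{proof}
A real ideal is semiprime. The primes minimal over it are completely prime by \cite[3.7.2]{Di}, and they are real by the argument in Proposition~\ref{prop:val}. For such a prime $\lie p$, the skew field $\Frac(\Univ(\g)/\lie p)$ is formally real. Proposition~\ref{prop:red} gives $B=K(\I)$ with $K$ formally real, which is embeddable by Lemma~\ref{lem:arc}. Now apply Proposition~\ref{prop:easy}.
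\end{proof}

\begin{corollary}\label{cor:primitive}
Let $\g$ be semisimple. A primitive ideal of $\Univ(\g)$ is strongly real if and only if it is the kernel of $\chi\circ\Theta$ for a nilpotent $e\in\g$ and a $^*$-character $\chi\colon H\to\CC$ of the associated finite W-algebra.
\end{corollary}
\begin{proof}
Such a map gives a formal point via $s=t$, $u_j=tv_j$. Conversely, the augmentation ideal arises from $e=0$. For any other strongly real primitive ideal, (H) holds with $k=\RR$, and $|\lambda|\le1<\rho$. So alternative (b) of Proposition~\ref{prop:dich} holds, and $\chi$ takes complex values by (L4).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A strongly real ideal without representations}

Let $J_1,J_2,J_3$ be the usual hermitian generators of $\Univ(\lie{su}(2))$, with Casimir element $C=\sum_lJ_l^2$. Put $a=(Q+\I P)/\sqrt2\in\W_1$. For $j\in\frac12t^{-2}+\RR$, the Holstein--Primakoff formulas \cite{HP}
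\[
J_3\mapsto j-a^*a,\qquad J_1+\I J_2\mapsto\sqrt{2j-a^*a}\;a
\]
define a formal point with $C\mapsto j(j+1)$. This is the simplest instance of the elliptic case. The spin $j$ is infinitely large and is subject to no integrality condition.

\begin{proposition}
For $\g=\lie{su}(2)\oplus\lie{su}(2)\oplus\RR$ there is a strongly real prime ideal $I$ such that $\Univ(\g)/I$ has no $^*$-representation on a nonzero complex pre-Hilbert space.
\end{proposition}
\begin{proof}
Use the spins $j=\frac12t^{-2}$ and $j+\frac13$ for the two simple summands, and send a hermitian generator of the center to $z=(1+j^2)^{-1}$. Let $I$ be the kernel and $A$ the image of this formal point. The two Casimir elements differ by $\frac23j+\frac49$, so $j\in A$.

For large $c\in\RR$, the element $c-z^2(1+C+C')$ is $z^2$ times a positive polynomial in $j$, hence a sum of hermitian squares. So $z$ and all $zJ_l$, $zJ'_l$ act boundedly in any $^*$-representation. If the space is nonzero, then $z$ does not act by zero, because it is invertible in $A$. Its closure is therefore invertible on some nonzero spectral subspace.

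On that subspace $A$ has a bounded $^*$-representation. This integrates to $\mathrm{SU}(2)\times\mathrm{SU}(2)$ and so contains a finite-dimensional irreducible subrepresentation. There $j$ acts as a scalar for which both $2j$ and $2j+\frac23$ are integers, which is impossible.
\end{proof}

\subsection{A real ideal without formal points}

The kernel of the spin $\frac12$ representation of $\lie{su}(2)$ is real but not strongly real, since $M_2(\CC)$ has nonzero nilpotent elements. One might hope to reach all real ideals by allowing matrices over $\W_d((t))$. This is false. The counterexample uses the form $\langle a,b,c,-abc\rangle$, known from the theory of semiorderings \cite{PD}: it is indefinite at every ordering, yet none of its multiples is isotropic.

\begin{proposition}
Let $V$ be the real dual of the space of hermitian $4\times4$ matrices, and let $\g=\lie{sl}_4(\CC)\ltimes V$, regarded as a real Lie algebra. Then $\Univ(\g)$ has a real maximal ideal that is not annihilated by any $^*$-algebra morphism to $M_n(\W_d((t)))$ with $n\ge1$.
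\end{proposition}
\begin{proof}
Let $Y$ be the real affine variety of hermitian matrices $h$ with $\det h=-1$, with its $\mathrm{SL}_4(\CC)$-invariant volume form. Let $A=M_4(\CC)\otimes\mathcal D(Y)$ be the simple algebra of algebraic differential operators on $\CC^4$-valued functions. Its involution is the formal adjoint for $\int\phi^\dagger h\phi'$.

The action $(g\phi)(h)=g\,\phi(g^\dagger hg)$ and multiplication by $\I f$, $f\in V$, define a $^*$-morphism $\Univ(\g)\to A$. It is surjective. Indeed, one simple summand of $\lie{sl}_4(\CC)\otimes_\RR\CC$ acts by vector fields that trivialize the tangent bundle. Together with $V$ they generate $\mathcal D(Y)$, and the other summand then yields $M_4(\CC)$.

To see that $A$ is formally real, we pass to principal symbols. They are matrices over $K(\I)$, where $K=\RR(T^*Y)$, with involution $T\mapsto h^{-1}T^\dagger h$. By Gaussian elimination $h$ is congruent to $\operatorname{diag}(a,b,c,-abc)$, and $K$ is a rational function field in $a,b,c$ and further variables. For $v\neq0$, consider the lexicographically leading term of $v^\dagger hv$. Its coefficient is negative if the exponents of $a,b,c$ are all odd, and positive otherwise. So these terms cannot cancel in a sum, and $\sum_jT_j^*T_j=0$ forces all $T_j=0$.

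Choose nonzero $h$-orthogonal vectors $w_1,\dots,w_4\in\CC[Y]^4$. Put $p=w_1w_1^\dagger h$ and $T_j=w_jw_1^\dagger h$. The hermitian squares $\alpha_j=T_j^*T_j=(w_j^\dagger hw_j)\,p$ commute, and all monomials $\alpha^m$, $m\in\NN_0^4$, are nonzero. Since $\det h=-1$, the product $\alpha_1\alpha_2\alpha_3\alpha_4$ is the negative of a hermitian square.

Suppose that $\Phi\colon A\to M_n(\W_d((t)))$ is a $^*$-morphism. It is injective because $A$ is simple. Let $\sigma(m)$ be the leading term of $\Phi(\alpha^m)$, taken as in Proposition~\ref{prop:easy}. These hermitian matrices commute, and $\sigma(m)\sigma(m')$ is either $0$ or $\sigma(m+m')$. Moreover $\sigma(Nm)=\sigma(m)^N$ for $N\in\NN$. Diagonalize them simultaneously over $R(\I)$ for a real closed field $R$, with eigenvalues $\sigma_l(m)$.

Each set $M_l=\{m\mid\sigma_l(m)\ne0\}$ consists of all lattice points of the convex cone that it spans, and $\sigma_l$ is multiplicative on it. These finitely many sets cover $\NN_0^4$. So one of them spans a cone with interior and meets every class modulo $2$. Choose $m_1,\dots,m_4$ in it congruent to the four standard basis vectors. Each $\alpha^{m_j}$ is a hermitian square, so $\sigma_l(m_j)>0$, and hence $\sigma_l(m_1+\dots+m_4)>0$. But $\alpha^{m_1+\dots+m_4}$ is the negative of a hermitian square, a contradiction.
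\end{proof}

\end{document}
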